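\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newcommand\remark{\medskip\noindent{\bf Remark.}\kern 5pt}
\newcommand\example{\medskip\noindent{\bf Example.}\kern 5pt}
\DeclareMathOperator{\DES}{DES}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\fmaj}{fmaj}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\tra}{tra}
\DeclareMathOperator{\pix}{pix}
\DeclareMathOperator{\pit}{pit}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\def\gln{G_{\ell,n}}
\numberwithin{equation}{section}

\title[Fixed points, 2-cycles and Thrall's problem]
{Fixed points, 2-cycles and Thrall's problem on wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
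In 1988 D\'esarm\'enien and Wachs found a rule for the derangement part of
Thrall's problem, so that fixed points can be read on standard Young
tableaux. We construct statistics on tableaux that account for fixed points
and 2-cycles simultaneously, with all their colors, on every wreath product
$C_\ell\wr S_n$. We also obtain a parity rule when these cycles are
forbidden, and a version with excedances. For $\ell\ge3$, the same refinement
by 3-cycles already contains all Kronecker coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ell\ge1$, $\zeta=e^{2i\pi/\ell}$ and $[n]=\{1,\dots,n\}$. We write an
element of the wreath product $\gln=C_\ell\wr S_n$ as a word
$\sigma(1)\cdots\sigma(n)$, where $\sigma(j)=\zeta^{c_j}\pi(j)$,
$\pi\in S_n$ and $0\le c_j<\ell$. Faliharimalala and Zeng \cite{FZ} computed
the joint distribution of the fixed points and of the flag major index of
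Adin and Roichman \cite{AR}:
\begin{equation}\label{FZ}
\sum_{\sigma\in\gln}q^{\fmaj\sigma}x^{\fix\sigma}
=[\ell]_q[2\ell]_q\cdots[n\ell]_q\sum_{k=0}^n
\frac{(x-1)(x-q^\ell)\cdots(x-q^{\ell(k-1)})}
{[\ell]_q[2\ell]_q\cdots[k\ell]_q},
\end{equation}
where $[m]_q=1+q+\cdots+q^{m-1}$. Formulas such as \eqref{FZ} are
specializations of symmetric functions. Indeed, Gessel and Reutenauer
\cite{GR} showed that the descent sets on the conjugacy class of $S_n$ of type
$\lambda$ are encoded by the higher Lie character $L_\lambda$, and Poirier
\cite{Po} extended this to $\gln$. Thrall's problem \cite{Th}, open since
1942, asks for the Schur expansion of $L_\lambda$. Since
$\sum_{\lambda\vdash n}L_\lambda$ is the regular character, an ideal answer
would assign a cycle type to each standard Young tableau.

Only a few parts of such an assignment are known. Kra\'skiewicz and Weyman
\cite{KW} identified the tableaux for $\lambda=(n)$, and Huh, Jung, Kim and
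Yoo \cite{HJKY} recently treated the partitions $\lambda$ with two rows.
D\'esarm\'enien and Wachs \cite{DW} identified the tableaux for the sum over
all derangements; see also \cite{RW,BCR}. The corresponding statistic for
fixed points is the number \emph{pix} studied by Foata and Han \cite{FH},
which comes from Gessel's hook factorization \cite{Ge}.

Our first aim is to extend this assignment from fixed points to all cycles of
length at most two, on every $\gln$. Our second aim is to describe, with no
use of jeu de taquin, the tableaux that generalize those of D\'esarm\'enien
and Wachs. Our third aim is to take excedances into account. The Schur
positivity of the functions involved is classical; what is new, as far as we
know, is the statistics on the tableaux. Thrall's problem itself is not solved
here, and Proposition~\ref{kron} shows what stands in the way at length three.

\section{Definitions and main results}

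Following \cite{FZ}, we put $\zeta^ci<\zeta^dj$ if $c>d$, or if $c=d$ and
$i<j$. Set
$$
\DES\sigma=\{j\in[n-1]:\sigma(j)>\sigma(j+1)\},\qquad
\fmaj\sigma=\ell\sum_{j\in\DES\sigma}j+\sum_{j=1}^nc_j .
$$
The cycles of $\sigma$ are those of $\pi$. The \emph{color necklace} of the
cycle through $j$ is the circular word $(c_j,c_{\pi(j)},\dots)$, with one
letter for each element of the cycle. Let $\fix_c\sigma$ be the number of
1-cycles of color $c$, so that $\fix=\fix_0$. For $c\le d$, let
$\tra_{cd}\sigma$ be the number of 2-cycles with colors $c$ and $d$. We
abbreviate
$$
u^{\fix\sigma}v^{\tra\sigma}
=\prod_c u_c^{\fix_c\sigma}\prod_{c\le d}v_{cd}^{\tra_{cd}\sigma},
$$
and use the same notation for other statistics indexed in this way.

Let $X=\{x_0,x_1,\dots\}$, and let $X_c=\{x_m:m\equiv c\bmod\ell\}$ be the set
of variables of color $c$. Define
$$
F_\sigma=\sum x_{\ell i_1+c_1}\cdots x_{\ell i_n+c_n},
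$$
summed over $i_1\ge\cdots\ge i_n\ge0$ such that $i_j>i_{j+1}$ for
$j\in\DES\sigma$. When $\ell=1$, the sum of $F_\sigma$ over the permutations
of cycle type $\lambda$ is $L_\lambda$ \cite{GR}.

An \emph{$\ell$-partition} is a sequence $\mu=(\mu^0,\dots,\mu^{\ell-1})$ of
Young diagrams, drawn in the English way. Put
$s_\mu=\prod_c s_{\mu^c}(X_c)$ and $(q;q)_n=(1-q)\cdots(1-q^n)$. If $\mu$ has
$n$ boxes, the substitution $x_m=q^m$ gives
\begin{equation}\label{spec}
F_\sigma\mapsto\frac{q^{\fmaj\sigma}}{(q^\ell;q^\ell)_n},\qquad
s_\mu\mapsto\frac{f_\mu(q)}{(q^\ell;q^\ell)_n}.
\end{equation}
Here the second relation defines the fake degree $f_\mu(q)$, which is given by
the $q$-hook formula \cite[Cor.~7.21.3]{St}.

Let $\mathcal T_{\ell,n}$ be the set of \emph{standard $\ell$-tableaux} with
$n$ boxes. These are the fillings of an $\ell$-partition by $1,\dots,n$ that
increase along the rows and columns of each component. The \emph{color} of an
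entry is the index of its component. An entry $j<n$ is a \emph{descent} of $T$
if the color of $j+1$ is larger than that of $j$, or if the colors agree and
$j+1$ lies in a lower row. For an interval $I\subset[n]$, let $T_I^c$ be the
standard tableau obtained by rectifying the entries of $I$ of color $c$ by jeu
de taquin and renumbering them $1,2,\dots$. A standard tableau is
\emph{columnar} if its columns, read downwards from left to right, give
$1,2,3,\dots$.

We now cut a tableau $T\in\mathcal T_{\ell,n}$ twice.

\smallskip
\noindent\emph{First cutting.} Start with $i=1$. If $j$ is the smallest
descent with $j\ge i$, call $[i,j+1]$ a \emph{hook} and start again with
$i=j+2$. When there is no such descent, call $[i,n]$ the \emph{tail}; it may
be empty. Let $\pix_cT$ be the number of entries of color $c$ in the tail.

\smallskip
A hook with two entries is \emph{short}. Its \emph{type} is the pair $(c,d)$
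of their colors, so $c\le d$. A run of consecutive hooks is \emph{tidy} if
they are all short, if their types weakly increase in lexicographic order, and
if the union $I$ of the hooks of any one type $(c,d)$ satisfies:
\begin{itemize}
\item when $c<d$, the tableaux $T^c_I$ and $T^d_I$ are equal and columnar;
\item when $c=d$, the tableau $T^c_I$ is columnar, with all columns of even
length.
\end{itemize}

\noindent\emph{Second cutting.} Read the hooks from left to right. As soon as
the current run ceases to be tidy, cut after the offending hook and start a
new run. When the hooks are exhausted, a tidy run remains, possibly empty. Let
$\pit_{cd}T$ be the number of its hooks of type $(c,d)$.

\begin{theorem}\label{thm1}
For all $\ell\ge1$ and $n\ge0$ we have
\begin{equation}\label{main}
\sum_{\sigma\in\gln}u^{\fix\sigma}v^{\tra\sigma}F_\sigma
=\sum_{T\in\mathcal T_{\ell,n}}u^{\pix T}v^{\pit T}s_{\sh T}.
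\end{equation}
In particular, by \eqref{spec},
$$
\sum_{\sigma\in\gln}u^{\fix\sigma}v^{\tra\sigma}q^{\fmaj\sigma}
=\sum_{T\in\mathcal T_{\ell,n}}u^{\pix T}v^{\pit T}f_{\sh T}(q).
$$
\end{theorem}

\example Let $\ell=1$, and write tableaux row by row. For $n=4$ the ten
tableaux are distributed as follows:
$$
\begin{array}{c|l|l}
(\pix,\pit)&\text{tableaux}&\text{character}\\\hline
(4,0)&1234&L_{1111}=s_4\\
(2,1)&134/2,\quad 14/2/3&L_{211}=s_{31}+s_{211}\\
(1,0)&124/3,\quad 12/34,\quad 12/3/4&L_{31}=s_{31}+s_{22}+s_{211}\\
(0,2)&13/24,\quad 1/2/3/4&L_{22}=s_{22}+s_{1111}\\
(0,0)&123/4,\quad 13/2/4&L_4=s_{31}+s_{211}
\end{array}
$$
The tableau $135/26/4$ has the hooks $12$, $34$, $56$. The run $12,34$ is not
tidy, so we cut after it, and $(\pix,\pit)=(0,1)$.

\remark The statistic $\pix$ depends only on the colors and the descents. No
substitute for $\pit$ can have this property: both tableaux of shape $(2,2)$
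share their descent set with a tableau whose shape does not occur in $L_{22}$.

\medskip
Theorem~\ref{thm1} records the color necklaces of all cycles of length at most
two. Going one step further would solve the Kronecker problem.

\begin{prop}\label{kron}
Let $\ell\ge3$. The sum of $F_\sigma$ over those $\sigma\in G_{\ell,3b}$ whose
cycles all have color necklace $(0,1,2)$ is
$$
\sum_{\alpha,\beta,\gamma\vdash b}g(\alpha,\beta,\gamma)\,
s_\alpha(X_0)s_\beta(X_1)s_\gamma(X_2),
$$
where $g(\alpha,\beta,\gamma)$ is the Kronecker coefficient.
\end{prop}

Call a 2-cycle \emph{plain} if its colors add up to $0$ modulo $\ell$, that
is, if it is conjugate to a transposition of $S_n$. Let $\mathcal E_{\ell,n}$
be the set of $\sigma\in\gln$ with no fixed point and no plain 2-cycle. For
this set there is a second rule, which looks only at the smallest entries of a
tableau.

Denote by $(i,j)_c$ the box in row $i$ and column $j$ of component $c$. We
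partition all such boxes into ordered \emph{blocks}:
\begin{align*}
B(0,i,i)&=\bigl((i,i)_0\bigr),\\
B(0,i,j)&=\bigl((j,i)_0,\,(i,j)_0\bigr)&&(i<j),\\
B(c,i,j)&=\bigl((i,j)_c,\,(j,i)_{\ell-c}\bigr)&&(0<c<\ell/2),\\
B(c,i,j)&=\bigl((i,j)_c,\,(j+1,i)_c\bigr)&&(c=\ell/2,\ i\le j).
\end{align*}
The last line occurs only for even $\ell$. An $\ell$-partition $\lambda$ is
\emph{balanced} if it is a union of blocks, and its \emph{rank} $\rk\lambda$
is the number of these blocks. For $\ell=1$, balanced means self-conjugate.
Let $S_\lambda$ be obtained by numbering the boxes of $\lambda$ block after
block, in the lexicographic order of $(c,i,j)$. We say that $T$ \emph{begins
with} $S_\lambda$ if the entries $1,\dots,|\lambda|$ of $T$ form $S_\lambda$.
The \emph{depth} of $T$ is the largest rank of a balanced $\lambda$ such that
$T$ begins with $S_\lambda$.

\begin{theorem}\label{thm2}
We have
\begin{equation}\label{parity}
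\sum_{\sigma\in\mathcal E_{\ell,n}}F_\sigma=\sum_Ts_{\sh T},
\end{equation}
where $T$ runs over the tableaux in $\mathcal T_{\ell,n}$ of even depth.
Moreover, the polynomials
$e_n(q)=\sum_{\sigma\in\mathcal E_{\ell,n}}q^{\fmaj\sigma}$ satisfy
$e_0(q)=1$ and
\begin{equation}\label{rec}
e_n(q)=[\ell n]_q\,e_{n-1}(q)
+\sum_{\substack{\lambda\text{ balanced}\\|\lambda|=n}}
(-1)^{\rk\lambda}f_\lambda(q)\qquad(n\ge1).
\end{equation}
\end{theorem}

\example For $\ell=1$, the tableaux $S_\lambda$ of ranks $1$, $2$, $3$ are
$1$, then $13/2$, then $13/24$ and $135/2/4$. So the tableaux of size $5$ and
even depth are
$$
1345/2,\quad 134/25,\quad 134/2/5,\quad 13/25/4,\quad 13/2/4/5,
$$
in agreement with $L_5=s_{41}+s_{32}+s_{311}+s_{221}+s_{2111}$. For $\ell=2$,
relation \eqref{rec} gives $e_1=q$ and $e_2=q[4]_q-q^4=q+q^2+q^3$. The three
terms come from $\bar2\,1$, $\bar1\,\bar2$ and $2\,\bar1$, where a bar marks
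color $1$.

\remark The rule of \cite{DW} has the same form as \eqref{parity}, with the
single columns in place of the $S_\lambda$. Likewise, \eqref{rec} is the
analogue of Euler's recurrence for the colored $q$-derangement numbers of
\cite{FZ}.

\medskip
Finally let $\ell=1$, and let $\exc\pi$ be the number of $j$ with $\pi(j)>j$.
Give color $1$ to these letters $\pi(j)$, and let $D(\pi)$ be the descent set
of the resulting colored word. The \emph{Eulerian quasisymmetric function} of
Shareshian and Wachs \cite{SW} is
$$
Q_\lambda(t)=\sum_{\pi\text{ of type }\lambda}t^{\exc\pi}
\sum x_{i_1}\cdots x_{i_n},
$$
where $i_1\ge\cdots\ge i_n\ge0$ and $i_j>i_{j+1}$ for $j\in D(\pi)$.

A \emph{marked tableau}, in the sense of Stembridge \cite{Ste}, is a
semistandard tableau with entries in $\{0,1,\dots,k\}$ for some $k\ge0$, in
which each $i\ge1$ occurs $r_i\ge2$ times and carries a mark
$j_i\in[r_i-1]$. Put $\ind T=j_1+\cdots+j_k$, and let $\pix T$ be the number
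of zeros. A run of $b$ consecutive positive values is \emph{tidy} if, after
rectification and renumbering, its entries form a tableau with rows of even
length which read $1,1,2,2,\dots,b,b$ from the top row down. Apply the second
cutting to the values $1,\dots,k$, and let $\pit T$ be the length of the
remaining tidy run.

\begin{theorem}\label{thm3}
Let $m_i(\lambda)$ be the number of parts $i$ of $\lambda$. Then
$$
\sum_{\lambda\vdash n}u^{m_1(\lambda)}v^{m_2(\lambda)}Q_\lambda(t)
=\sum_Tu^{\pix T}v^{\pit T}t^{\ind T}s_{\sh T},
$$
where $T$ runs over the marked tableaux with $n$ boxes. Consequently,
$$
\sum_{\pi\in S_n}u^{\fix\pi}v^{\tra\pi}t^{\exc\pi}q^{\maj\pi-\exc\pi}
=\sum_Tu^{\pix T}v^{\pit T}t^{\ind T}f_{\sh T}(q).
$$
\end{theorem}

The three theorems are proved in Sections~\ref{sec1}, \ref{sec2} and
\ref{sec3}, and Proposition~\ref{kron} in Section~\ref{sec1}. Two lemmas are
left to Section~\ref{sec4}.

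\section{Proof of Theorem~\ref{thm1}}\label{sec1}

We sum over $n$ and compute both sides of \eqref{main} as formal power series.
Write $p=\sum_{x\in X}x$, and set
\begin{align*}
A(u)&=\prod_c\prod_{x\in X_c}\frac1{1-u_cx},\\
B(v)&=\prod_{c<d}\ \prod_{x\in X_c,\,y\in X_d}\frac1{1-v_{cd}xy}\
\prod_c\ \prod_{\substack{\{x,y\}\subset X_c\\x\ne y}}\frac1{1-v_{cc}xy}.
\end{align*}

\subsection{The permutations}
A necklace over $X$ is a nonempty word up to rotation. It is \emph{primitive}
if it is not a proper power. The following is the colored form of the theorem
of Gessel and Reutenauer, essentially due to Poirier \cite{Po}. It is proved
for our conventions in Section~\ref{sec4}.

\begin{lem}\label{GRlem}
Attach a variable $z_N$ to each circular word $N$ of colors. Let $z_\sigma$ be
the product of the $z_N$ over the color necklaces of the cycles of $\sigma$.
Then
$$
\sum_{n\ge0}\sum_{\sigma\in\gln}z_\sigma F_\sigma
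=\prod_\kappa\frac1{1-z_{N(\kappa)}x^\kappa},
$$
where $\kappa$ runs over the primitive necklaces over $X$, $x^\kappa$ is the
product of the letters of $\kappa$, and $N(\kappa)$ is the circular word of
their colors. When all $z_N=1$, both sides equal $1/(1-p)$.
\end{lem}

The primitive necklaces of length $1$ are the letters, and those of length $2$
are the unordered pairs of distinct letters. Hence
\begin{equation}\label{left}
\sum_{n\ge0}\sum_{\sigma\in\gln}u^{\fix\sigma}v^{\tra\sigma}F_\sigma
=\frac{A(u)B(v)}{A(1)B(1)}\cdot\frac1{1-p}.
\end{equation}

The primitive necklaces with colors $(0,1,2)$ correspond to the triples in
$X_0\times X_1\times X_2$. Proposition~\ref{kron} therefore follows from
Lemma~\ref{GRlem} and the identity \cite[Ex.~7.78]{St}
$$
\prod_{x\in X_0,\,y\in X_1,\,z\in X_2}\frac1{1-xyz}
=\sum_{\alpha,\beta,\gamma}g(\alpha,\beta,\gamma)\,
s_\alpha(X_0)s_\beta(X_1)s_\gamma(X_2).
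$$

\subsection{From tableaux to words}
Let $a_1,\dots,a_k$ be weakly increasing words over a totally ordered
alphabet. Row-insert their concatenation, and record by $i$ the boxes created
by the letters of $a_i$. This gives a semistandard \emph{recording tableau}
$Q$. We use three classical properties; see \cite[Ch.~7 and App.~1]{St} and
\cite[Ch.~3--4]{Fu}.
\begin{itemize}
\item[(R1)] The generating function of the sequences $(a_1,\dots,a_k)$ with a
given recording tableau $Q$ is $s_{\sh Q}$.
\item[(R2)] Up to renumbering, the recording tableau of $(a_i,\dots,a_j)$ is
the rectification of the part of $Q$ with entries in $[i,j]$.
\item[(R3)] If each $a_i$ is a single letter, then $a_j>a_{j+1}$ if and only
if $j+1$ lies in a lower row of $Q$ than $j$.
\end{itemize}
Property (R2) combines the symmetry of the RSK correspondence with the fact
that Knuth equivalence survives restriction to an interval of values.

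Order $X$ so that letters of larger color are smaller, and letters of the same
color are ordered by their indices. For a word $w=w_1\cdots w_n$ over $X$, let
$T(w)\in\mathcal T_{\ell,n}$ have as its component $c$ the recording tableau
of the subword of color $c$, with each letter recorded by its position in $w$.
By (R1), the words with $T(w)=T$ have generating function $s_{\sh T}$. So the
right-hand side of \eqref{main}, summed over $n$, is
$$
G(u,v)=\sum_wu^{\pix T(w)}v^{\pit T(w)}x^w .
$$
By (R3), $j$ is a descent of $T(w)$ if and only if $w_j>w_{j+1}$. By (R2),
$T(w)^c_I$ is the recording tableau of the letters of color $c$ in the factor
$(w_i)_{i\in I}$. Thus both cuttings can be performed on $w$, and whether a
run is tidy depends only on the letters in that run.

\subsection{The two cuttings}
We use a standard fact on prefix codes. It plays here the role that Lazard
elimination \cite{Re} plays for free Lie algebras.

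\begin{lem}\label{cut}
Let $\mathcal P$ be a nonempty set of words over an alphabet $\mathcal A$,
closed under taking prefixes. Let $\mathcal M$ be the set of words that are
not in $\mathcal P$ but whose proper prefixes are. Then every word over
$\mathcal A$ factors uniquely as $m_1\cdots m_s\,a$, with $s\ge0$,
$m_i\in\mathcal M$ and $a\in\mathcal P$.
\end{lem}

\begin{proof}
A word in $\mathcal P$ has no prefix in $\mathcal M$. Any other word has
exactly one, namely its shortest prefix outside $\mathcal P$. Remove this
prefix and use induction on the length.
\end{proof}

First take $\mathcal A=X$, and let $\mathcal P$ consist of the weakly
increasing words. Then $\mathcal M$ is the set $\mathcal H$ of words
$y_1\le\cdots\le y_{r-1}>y_r$ with $r\ge2$, and the factorization is the first
cutting. Up to reversal, it is the hook factorization of \cite{Ge}. Thus a
word is the same thing as an arbitrary sequence of elements of $\mathcal H$
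followed by an arbitrary weakly increasing tail. With the weight $u_c$ for
each letter of color $c$, the tails have generating function $A(u)$.

Next take $\mathcal A=\mathcal H$, and let $\mathcal P$ consist of the tidy
sequences of hooks. This set is closed under taking prefixes. Indeed, removing
the last hook either deletes the largest entry from two equal columnar
tableaux, or deletes the two largest entries from a columnar tableau with even
columns. The resulting factorization is the second cutting.

We enumerate the tidy sequences, with the weight $v_{cd}$ for each hook of
type $(c,d)$. Since the types weakly increase, the generating function is a
product over the types. Note that each shape has exactly one columnar tableau.

If $c<d$, then $xy$ is a hook for all $x\in X_c$ and $y\in X_d$. So a sequence
of $b$ hooks of type $(c,d)$ is an arbitrary pair of words of length $b$ over
$X_c$ and $X_d$. By (R1) and Cauchy's identity, this type contributes
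$$
\sum_\nu v_{cd}^{|\nu|}s_\nu(X_c)s_\nu(X_d)
=\prod_{x\in X_c,\,y\in X_d}\frac1{1-v_{cd}xy}.
$$

If $c=d$, consider any word over $X_c$ whose recording tableau is columnar
with even columns. By (R3) it has a descent at every odd position, so it is a
sequence of short hooks. By (R1) and Littlewood's identity
\cite[I.5, Ex.~5]{Ma}, this type contributes
$$
\sum_{\nu\text{ with even columns}}v_{cc}^{|\nu|/2}s_\nu(X_c)
=\prod_{\substack{\{x,y\}\subset X_c\\x\ne y}}\frac1{1-v_{cc}xy}.
$$

The tidy sequences therefore have generating function $B(v)$. The two
applications of Lemma~\ref{cut} give
$$
G(u,v)=R\cdot B(v)A(u),
$$
where $R$ enumerates the pieces cut off in the second cutting and does not
involve $u$ or $v$. As $G(1,1)$ enumerates all words, we have
$R\,B(1)A(1)=1/(1-p)$. So $G(u,v)$ is equal to \eqref{left}, and
Theorem~\ref{thm1} follows. \qed

\section{Proof of Theorem~\ref{thm2}}\label{sec2}

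In \eqref{left}, put $u_0=0$, put $v_{cd}=0$ whenever $c+d\equiv0\bmod\ell$,
and set the other parameters equal to $1$. We obtain
\begin{equation}\label{E}
\sum_{n\ge0}\sum_{\sigma\in\mathcal E_{\ell,n}}F_\sigma=\frac{E}{1-p},
\qquad E=\prod_{0\le c\le\ell/2}E_c .
\end{equation}
The factors $E_c$ involve disjoint sets of variables. The dual Cauchy identity
and Littlewood's identities \cite[I.4 and I.5, Ex.~9]{Ma} give
\begin{align*}
E_0&=\prod_{x\in X_0}(1-x)
\prod_{\substack{\{x,y\}\subset X_0\\x\ne y}}(1-xy)
=\sum_{\nu=\nu'}(-1)^{(|\nu|+r(\nu))/2}s_\nu(X_0),\\
E_c&=\prod_{x\in X_c,\,y\in X_{\ell-c}}(1-xy)
=\sum_\nu(-1)^{|\nu|}s_\nu(X_c)s_{\nu'}(X_{\ell-c})\quad(0<c<\ell/2),\\
E_{\ell/2}&=\prod_{\substack{\{x,y\}\subset X_{\ell/2}\\x\ne y}}(1-xy)
=\sum_{\nu}(-1)^{|\nu|/2}s_\nu(X_{\ell/2}).
\end{align*}
Here $\nu'$ is the conjugate of $\nu$, and $r(\nu)$ is the number of its
diagonal boxes. The last sum is over the $\nu$ of Frobenius form
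$(a_1-1,\dots,a_r-1\mid a_1,\dots,a_r)$. In each line, the shapes that occur
are exactly the unions of blocks, and the exponent of $-1$ is the number of
blocks. Hence
\begin{equation}\label{bal}
E=\sum_{\lambda\text{ balanced}}(-1)^{\rk\lambda}s_\lambda .
\end{equation}

The point of our numbering is that the tableaux $S_\lambda$ are nested. The
next lemma is proved in Section~\ref{sec4}.

\begin{lem}\label{nest}
For every balanced $\lambda$, the tableau $S_\lambda$ is standard. If $T$ has
depth $d$, then $T$ begins with exactly one $S_\lambda$ of each rank
$0,1,\dots,d$.
\end{lem}

Let $\mu$ have $n$ boxes. By Pieri's rule, the coefficient of $s_\mu$ in
$s_\lambda p^{\,n-|\lambda|}$ is the number of standard fillings of
$\mu/\lambda$. This is also the number of standard $\ell$-tableaux of shape
$\mu$ that begin with $S_\lambda$. By \eqref{E}, \eqref{bal} and
Lemma~\ref{nest}, the coefficient of $s_\mu$ on the left of \eqref{parity} is
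$$
\sum_{\sh T=\mu}\ \sum_{T\text{ begins with }S_\lambda}(-1)^{\rk\lambda}
=\sum_{\sh T=\mu}\ \sum_{k=0}^{\operatorname{depth}T}(-1)^k .
$$
The inner sum is $1$ for even depth and $0$ for odd depth. This proves
\eqref{parity}.

Finally, multiply \eqref{E} by $1-p$, take the terms of degree $n$, and apply
\eqref{spec}. Since $p$ becomes $1/(1-q)$, we get \eqref{rec}. \qed

\section{Proof of Theorem~\ref{thm3}}\label{sec3}

Let $h_r$ be the complete homogeneous symmetric function, and let brackets
denote plethysm, with $t$ treated as a variable. Shareshian and Wachs
\cite{SW} proved that the $Q_\lambda(t)$ are symmetric and that
\begin{gather}
Q_\lambda(t)=\prod_{i\ge1}h_{m_i(\lambda)}\bigl[Q_{(i)}(t)\bigr],
\label{SW1}\\
\sum_{\lambda:\,m_1(\lambda)=0}Q_\lambda(t)=\frac1{1-W},\qquad
W=\sum_{r\ge2}(t+\cdots+t^{r-1})h_r .\label{SW2}
\end{gather}
By definition, $Q_{(1)}=h_1$ and $Q_{(2)}=th_2$. Put
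$$
C(v)=\sum_{b\ge0}v^bh_b[th_2]=\prod_{i\le j}\frac1{1-vtx_ix_j}.
$$
From \eqref{SW1} and \eqref{SW2} we deduce
\begin{equation}\label{SW3}
\sum_\lambda u^{m_1(\lambda)}v^{m_2(\lambda)}Q_\lambda(t)
=\Bigl(\sum_{r\ge0}u^rh_r\Bigr)\frac{C(v)}{C(1)}\cdot\frac1{1-W}.
\end{equation}

Let $\mathcal A$ be the set of pairs $(a,j)$, where $a$ is a weakly increasing
word of length $r\ge2$ and $j\in[r-1]$. With the weight $t^jx^a$, it has
generating function $W$. By (R1), the sum over marked tableaux in
Theorem~\ref{thm3} enumerates the pairs formed by a weakly increasing word
$a_0$, recorded by zeros, and a word over $\mathcal A$. The word $a_0$
contributes $\sum_ru^rh_r$. By (R2), a run is tidy according to the recording
tableau of that run alone.

The tidy words over $\mathcal A$ are closed under taking prefixes, since
deleting the last letter removes the last two boxes of the last row. Each
shape with even rows carries exactly one tidy tableau, and all its marks are
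$1$. By (R1) and \cite[I.5, Ex.~5]{Ma}, the tidy words have generating
function
$$
\sum_{\nu\text{ with even rows}}(vt)^{|\nu|/2}s_\nu=C(v).
$$
By Lemma~\ref{cut}, the words over $\mathcal A$, weighted by $v^{\pit}$, have
generating function $R\cdot C(v)$, where $R$ does not involve $v$. Taking
$v=1$ gives $R\,C(1)=1/(1-W)$. So the marked tableaux are also enumerated by
\eqref{SW3}.

The second identity of the theorem follows on substituting $x_m=q^m$, because
the elements of $D(\pi)$ add up to $\maj\pi-\exc\pi$ \cite{SW}. \qed

\section{The proof of two lemmas}\label{sec4}

\subsection{Proof of Lemma~\ref{GRlem}}
Consider the pairs $(\pi,m)$, where $\pi\in S_n$ and $m_1\ge\cdots\ge m_n\ge0$,
with $m_j>m_{j+1}$ whenever $\pi(j)>\pi(j+1)$. Gessel and Reutenauer \cite{GR}
proved that replacing each $j$ by $x_{m_j}$ in the cycles of $\pi$ is a
bijection from these pairs onto the multisets of primitive necklaces of total
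length $n$.

Write $m_j=\ell i_j+c_j$ with $0\le c_j<\ell$, and put
$\sigma(j)=\zeta^{c_j}\pi(j)$. The condition on $(m_j,m_{j+1})$ holds if
$i_j>i_{j+1}$ and fails if $i_j<i_{j+1}$. If $i_j=i_{j+1}$, it holds exactly
when $c_j>c_{j+1}$, or when $c_j=c_{j+1}$ and $\pi(j)<\pi(j+1)$. This means
that $j\notin\DES\sigma$. Hence the pairs $(\pi,m)$ correspond to the terms of
the series $F_\sigma$, for $\sigma\in\gln$. Under this correspondence, the
colors along a necklace form the color necklace of the corresponding cycle,
which gives the product formula.

The last assertion is the unique factorization of a word into a weakly
decreasing product of Lyndon words \cite{Re}. \qed

\subsection{Proof of Lemma~\ref{nest}}
Let $\lambda$ be balanced and nonempty, and let $B(c,i,j)$ be its last block.
We claim that the boxes of this block can be removed as corners, in the
reverse of their order.

If $0<c<\ell/2$, then $(i,j)$ ends the last row of $\lambda^c$. So it is a
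corner of $\lambda^c$, and $(j,i)$ is a corner of the conjugate diagram
$\lambda^{\ell-c}$.

Otherwise $i=r(\lambda^c)$ and $j=\lambda^c_i$. In particular, no box of
$\lambda^c$ has both coordinates larger than $i$.
\begin{itemize}
\item Suppose that $c=0$. If $j=i$, then $(i,i+1)$ and its mirror image are
absent, so $(i,i)$ is a corner. If $j>i$, then $(i,j)$ ends its row and has no
box below it. So it is a corner, and so is its mirror image $(j,i)$.
\item Suppose that $c=\ell/2$. As $(i,j+1)$ is absent, so is its partner
$(j+2,i)$. The box $(j+1,i+1)$ is absent too, so $(j+1,i)$ is a corner. After
its removal $(i+1,j)$ is absent, whether $j=i$ or $j>i$. Thus $(i,j)$ is then
a corner.
\end{itemize}
This proves the claim. By induction, $S_\lambda$ is standard. Moreover, for
each $k\le\rk\lambda$ the first $k$ blocks of $\lambda$ form a balanced shape
$\kappa$, and $S_\lambda$ begins with $S_\kappa$.

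Now let $T$ have depth $d$, and let it begin with $S_\lambda$, where
$\rk\lambda=d$. Then $T$ begins with some $S_\kappa$ of each rank $0,\dots,d$.
For uniqueness, suppose that $T$ begins with $S_\kappa$ and $S_\rho$, where
$|\kappa|\le|\rho|$. Then $\kappa\subset\rho$, and both are unions of blocks.
If their ranks are equal, then $\kappa=\rho$. \qed

\end{document}
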